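# Anomalous diffusion with nonlinear absorption: A universal time-dependent solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drazer, Wio and Tsallis solved the nonlinear Fokker–Planck equation with a linear force when the absorption is proportional to the diffusing quantity. We treat every superlinear power-law absorption, in any dimension. Although solutions decay only as a power of time, we prove that any two localized solutions coincide up to an exponentially small error after a time shift and a decaying displacement. We compute this universal solution one order beyond its $q$-Gaussian limit and obtain its dispersion law.

## I. Introduction

Density-dependent diffusion, as found in porous media, often competes with a reaction that removes the diffusing substance. When a force is also present, a standard model is

$$\partial_t\rho^{\mu}=-\nabla\cdot(F\rho^{\mu})+D\,\Delta\rho^{\nu}-\alpha\rho^{\mu'},\qquad F=k_1-k_2x. \tag{1}$$

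For $\alpha=0$ it has $q$-Gaussian solutions, with $q=1+\mu-\nu$ [1,2]. Drazer, Wio and Tsallis [3] extended them to $\mu'=\mu$ by a change of variables, which was later carried over to higher dimensions and time-dependent coefficients [4]. For $\mu'\ne\mu$, Ref. [3] obtained only a scaling form, and only without the force. Here we keep the force and allow any $\mu'>\mu>0$, which covers binary and higher-order reactions.

Let $D,k_2,\alpha>0$, and put $u=\rho^\mu$, $m=\nu/\mu$, $p=\mu'/\mu$. Centering $x$ and rescaling $x,t,u$ gives

$$u_t=\Delta u^m+\nabla\cdot(xu)-u^p,\qquad x\in\mathbb R^N. \tag{2}$$

We assume

$$p>1,\qquad m>0,\qquad \kappa:=1+\tfrac N2(m-1)>0 . \tag{3}$$

The last condition makes the $q$-Gaussians integrable, and it is automatic for $N=1$. To write them, let $E(v)=[1+(m-1)v/m]_+^{1/(m-1)}$, with $E(v)=e^v$ for $m=1$, and set

$$B(y)=E(-|y|^2/2),\qquad Q_{h,\eta}(x)=hB\big(\sqrt{1-2\eta}\;h^{(1-m)/2}x\big). \tag{4}$$

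The function $Q_{h,\eta}$ increases with $h>0$ and with $\eta<1/2$. We call a solution *localized* if its initial value is nonnegative, nonzero and below some $Q_{h,\eta}$. All bounded data with compact support qualify.

Equation (2) is invariant under $u(x,t)\mapsto u(x-ae^{-t},t+\tau)$. Our main result is that this symmetry accounts for all localized solutions. **For any two of them, $u$ and $\tilde u$, there are $\tau\in\mathbb R$ and $a\in\mathbb R^N$ such that, for every $\Lambda<\lambda$ and all large $t$,**

$$\int\big|u(x,t)-\tilde u(x-ae^{-t},t+\tau)\big|\,dx\le C_\Lambda e^{-\Lambda t}, \tag{5}$$

where

$$\lambda=2\kappa\quad(N=1),\qquad \lambda=\min\{2,2\kappa\}\quad(N\ge2). \tag{6}$$

The shift $\tau$ is unique. If $2\kappa>1$, so is $a$; otherwise one can take $a=0$.

The closest earlier results concern the single exponent $p=m+2/N$, for which Eq. (2) is the force-free equation in self-similar variables. There the leading term is known to be a Barenblatt profile with a universal amplitude, for $m=1$ [5], $m>1$ [6,7] and $m<1$ [8]. Finer descriptions exist for small solutions with $m=1$ [9,10], and for $m\neq1$ without absorption [11,12]. We know of no result like Eq. (5) for nonlinear diffusion with absorption, even at that exponent.

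We use the standard theory of weak solutions [13,14,15]. It applies to Eq. (2) because the variable $xe^t$ removes the drift, leaving smooth time-dependent coefficients. Bounded integrable data $u_0\geq0$ give a unique solution in $C([0,\infty);L^1)$, which is continuous for $t>0$ and smooth where positive. Comparison, $L^1$ contraction and Kato's inequality hold. The mass $M=\int u$ obeys $\dot M=-\int u^p$.

In Section II we consider $q$-Gaussian solutions. In Section III we correct them and use them to enclose an arbitrary localized solution. Section IV deals with the difference of two solutions, and Section V with the mass law, Eq. (5) and the dispersion. We close with some remarks.

## II. Solutions of generalized Gaussian form

Let $\Omega=\{B>0\}$. This is the whole space for $m\le1$ and the ball of radius $R=\sqrt{2m/(m-1)}$ for $m>1$. Define

$$A(y)=m-\tfrac{m-1}{2}|y|^2,\qquad L=A\Delta-y\cdot\nabla . \tag{7}$$

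In $\Omega$ we have $A=mB^{m-1}$ and $Lf=mB^{m-2}\nabla\cdot(B\nabla f)$. Also $L|y|^2=2Nm-2\kappa|y|^2$.

For an amplitude $h(t)$ we write

$$u=hw,\qquad w=E\big(-\tfrac12|y|^2+\psi(y,t)\big),\qquad y=h^{(1-m)/2}x,$$

and put $g=-\dot h/h$ and $\varepsilon=h^{p-1}$. Equation (2) becomes

$$w_t=\nabla\cdot(w\nabla\psi)+g\big(w-\tfrac{m-1}2y\cdot\nabla w\big)-\varepsilon w^p .$$

Since $E'=w^{2-m}/m$ and $mw^{m-1}=A+(m-1)\psi$, it reads $\mathcal R=0$ where $w>0$, with

$$\mathcal R=\psi_t-L\psi-(m-1)\psi\Delta\psi-|\nabla\psi|^2-g\big[m+(m-1)(\psi-\tfrac12y\cdot\nabla\psi)\big]+m\varepsilon w^{m+p-2}. \tag{8}$$

The signs $\mathcal R\ge0$ and $\mathcal R\le0$ give supersolutions and subsolutions. For $m>1$ the edge of the support adds no singular term, because the flux vanishes there.

The choice $\psi=\eta(t)|y|^2$ gives $u=Q_{h,\eta}$ and

$$\mathcal R=\big[\dot\eta+2\kappa\eta(1-2\eta)\big]|y|^2-2Nm\eta-mg+m\varepsilon w^{m+p-2}. \tag{9}$$

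We use this identity in three ways.

First, dropping the last term, we recover the solutions without absorption [1,2]:

$$\omega:=\frac1{1-2\eta}=1+(\omega_0-1)e^{-2\kappa t},\qquad h\propto\omega^{-N/2\kappa}. \tag{10}$$

They are supersolutions of Eq. (2), with $h$ bounded and $\eta\to0$.

Second, the last term is constant in $y$ if $m+p=2$, that is, if $\mu'+\nu=2\mu$. With the same $\omega$ and $g=\varepsilon-2N\eta$ we obtain the exact solution

$$u=\Big[Y+\frac{(1-m)|x|^2}{2m\,\omega}\Big]^{-\frac1{1-m}},\qquad Y=\omega^{\gamma}\Big[Y_0\omega_0^{-\gamma}+(1-m)\int_0^t\omega^{-\gamma}ds\Big], \tag{11}$$

where $\gamma=N(1-m)/2\kappa$. This is the counterpart, with a force, of the quadratic solutions that go back to Kersner (see [16]).

Third, for any $p>1$ we have $w^{m+p-2}\le w^{m-1}$, since $w\le1$. Hence $Q_{h,\eta}$ is a subsolution if $\eta\le0$ initially and

$$g=\varepsilon-2N\eta,\qquad \dot\eta=-(1-2\eta)\big[2\kappa\eta+\tfrac12(1-m)_+\varepsilon\big]. \tag{12}$$

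Here $\eta$ stays nonpositive, so $g\ge\varepsilon$. It follows that $h\to0$, and then that $\eta\to0$.

## III. Bounds for a general absorption term

### A. The first correction

Let $I_s=\int_\Omega B^s\,dy$, an Euler beta integral. Integrating $B^{2-m}=B-\frac{m-1}2y\cdot\nabla B$ gives $I_{2-m}=\kappa I_1$. We define $c$ and a radial function $\varphi$ by

$$c=\frac{I_p}{\kappa I_1},\qquad \varphi'(r)=\frac{1}{r^{N-1}B(r)}\int_0^r\big(B^p-cB^{2-m}\big)s^{N-1}ds,\qquad \int_\Omega\varphi B^{2-m}=0 . \tag{13}$$

Then $L\varphi=m(B^{m+p-2}-c)$ in $\Omega$. For instance, $c=p^{-N/2}$ when $m=1$, and $c=1/(m+p-1)$ when $N=2$.

By the choice of $c$, the integral in Eq. (13) equals minus the integral over $s>r$. For large $r$ this gives $\varphi'=O(r)$ if $m<1$ and $\varphi'=O(1/r)$ if $m=1$. The equation for $\varphi$ then bounds $\Delta\varphi$.

If $m>1$, we use $\zeta=B^{m-1}$ as the variable near $r=R$. Then $r^{N-1}\varphi'$ takes the form $\int_0^1 f(\zeta s)s^{1/(m-1)-1}ds$ with $f\in C^1$. Thus $\varphi\in C^2(\overline\Omega)$, and we extend it to a radial $C^2$ function with compact support. In all cases

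$$|\varphi|+|\nabla\varphi|^2\le C(1+|y|^2),\qquad|\Delta\varphi|\le C. \tag{14}$$

Let $U_{h,\eta}$ be the function $u$ given by $\psi=\varepsilon\varphi+\eta|y|^2$. For small $\varepsilon$ and $\eta$, Eq. (14) implies

$$Q_{(1-C\varepsilon)h,\;\eta-C\varepsilon}\le U_{h,\eta}\le Q_{(1+C\varepsilon)h,\;\eta+C\varepsilon}. \tag{15}$$

Inserting this $\psi$ in Eq. (8) gives

$$\mathcal R=(\dot\eta+2\kappa\eta)|y|^2-2Nm\eta-m(g-c\varepsilon)+O\big((\varepsilon+|\eta|+|g|)^2(1+|y|^2)\big). \tag{16}$$

To bound the remainder we used Eq. (14) and $\dot\varepsilon=-(p-1)g\varepsilon$. We also used that $E^{m+p-2}$ has the bounded derivative $(m+p-2)w^{p-1}/m$. For $m>1$ the support extends at most $O(\varepsilon+|\eta|)$ beyond $\Omega$. The equation for $\varphi$ holds there with an error of that order, which the remainder absorbs.

### B. Upper and lower solutions

For $t\ge t_0$ we choose

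$$\eta=\pm\xi,\qquad g=c\varepsilon\mp(2N+1)\xi,\qquad \xi=K\varepsilon^2+\xi_0e^{-\kappa(t-t_0)},\qquad \xi_0\ge0. \tag{17}$$

While $\varepsilon$ and $\xi$ are small we have $\dot\xi\ge-\kappa\xi$, so

$$\pm\mathcal R\ge\xi\,(m+\kappa|y|^2)-C(\varepsilon+\xi)^2(1+|y|^2),$$

with $C$ independent of $K$. The right side is nonnegative if $K$ is large and $\xi$ is small. We therefore fix $K$ large, then $\xi_0$ small, and finally take $\varepsilon(t_0)$ small.

Smallness persists. As long as $(2N+1)K\varepsilon\le c/2$, Eq. (17) gives $\varepsilon\le\varepsilon(t_0)e^{C\xi_0}$. So Eq. (17) defines a supersolution $U_{h_+,\xi}$ and a subsolution $U_{h_-,-\xi}$ for all $t\ge t_0$. For both of them $Y=1/\varepsilon$ obeys

$$\dot Y=(p-1)c+O(1/Y)+O(e^{-\kappa(t-t_0)})\,Y .$$

Hence $Y$ is comparable to $t$ for large $t$, and integration gives $Y=(p-1)ct+O(\ln t)$.

### C. Enclosing a localized solution

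Fix $\xi_0>0$ as above. By Eq. (10), a localized solution satisfies $u\le Q_{H,\xi_0/2}$ at some time, possibly with $H$ large.

Now replace $u^p$ by $\alpha' u^p$ with $\alpha'<1$ small. The construction above is unchanged if we put $\varepsilon=\alpha' h^{p-1}$, and it still gives a supersolution of Eq. (2). We can thus start it at $h=2H$ with $\varepsilon$ small, and by Eq. (15) it lies above $u$. Its parameters $h$ and $\xi$ tend to zero. At a later time, therefore, $u\le Q_{H',\xi_0/2}$ with $H'$ as small as we wish. We then restart the supersolution with $\alpha'=1$ and $h=2H'$.

For the lower bound, we first show that $u\ge Q_{h,\eta}$ at some time, for some $h>0$ and $\eta\le0$.

If $m\le1$, then for $t\le1$ the bounded function $u$ lies above the solution with a large linear absorption. The change of variables of Ref. [3] turns that solution into one of $v_t=\Delta v^m$. At positive times $v$ lies above a Gaussian if $m=1$. If $m<1$, it lies above a positive multiple of $(1+|x|)^{-2/(1-m)}$, by [14, Theorem 2.4]. This gives the claim.

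If $m>1$, then $u(x,1)\ge Q_{h,0}(x-x_1)$ for some $x_1$ and small $h$. Evolve this subsolution by Eq. (12). Its center tends to the origin exponentially, while its radius shrinks only algebraically. So $u$ is eventually positive at the origin, and the claim follows.

Equation (12) now yields $u\ge Q_{h,-\xi_0/2}$ at a later time, with $h$ small. We start the subsolution of Eq. (17) there, with amplitude $h/2$.

To express the result, put

$$h_0(t)=[(p-1)ct]^{-1/(p-1)},\qquad \ell(t)=h_0^{(m-1)/2}.$$

We say that $u$ is *$\delta$-close* at time $t$ if

$$Q_{(1-\delta)h_0,\,-\delta}\le u(\cdot,t)\le Q_{(1+\delta)h_0,\,\delta}. \tag{18}$$

We have proved that **every localized solution is $\delta$-close for large $t$, with $\delta=O(\ln t/t)$.**

## IV. Difference between two solutions

Let $u$ and $\tilde u$ be solutions that are $\delta$-close during $[t,t+T]$, with $t\ge1/\delta$. The function $z(y,s)=\ell(s)^N(u-\tilde u)(\ell(s)y,s)$ satisfies

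$$z_s=\Delta(\mathcal Az)+\zeta\,\nabla\cdot(yz)-\beta z, \tag{19}$$

where

$$\mathcal A=\frac{u^m-\tilde u^m}{\ell^2(u-\tilde u)},\qquad \beta=\frac{u^p-\tilde u^p}{u-\tilde u}\ge0,\qquad \zeta=1+\frac{\dot\ell}{\ell}.$$

On the support of $z$, Eq. (18) and the mean value theorem give

$$|\mathcal A-A|\le C\delta(1+|y|^2),\qquad |\zeta-1|+\beta\le C/t. \tag{20}$$

For $m=1$ we have $\mathcal A=A$. For $m>1$ the support lies within $O(\delta)$ of $\Omega$.

We consider two sets of slow variables:

- For $j=0$, let $\Pi z=\int z$ and $\lambda_0=\min\{1,2\kappa\}$.
- For $j=1$, allowed only if $2\kappa>1$, let $\Pi z=(\int z,\int yz)$ and $\lambda_1=\lambda$.

We measure $z$ by $\|z\|=\int|z|V\,dy$, where $V=(1+|y|^2)^{\sigma/2}$. We shall show that **for each $\Lambda\in(j,\lambda_j)$ there are $\sigma,T,C_*,\delta_0>0$ such that, whenever $\delta\le\delta_0$,**

$$\|z(t+T)\|\le e^{-\Lambda T}\|z(t)\|+C_*|\Pi z(t)|. \tag{21}$$

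As in Harris-type ergodic theorems, a weight will control the outer region and mixing will control the inner one. No regularity of the free boundary is needed. Fix $\Lambda'\in(\Lambda,\lambda_j)$.

### A. The outer region

For $m\ge1$ take $\sigma=2\lambda$. If $m=1$, then $LV/V\to-2\lambda$ at infinity. If $m>1$, then on $\partial\Omega$ we have $LV/V=-2\lambda R^2/(1+R^2)<-\lambda$.

For $m<1$,

$$LV/V\to-\sigma\big[1-\tfrac{1-m}2(\sigma+N-2)\big]\qquad\text{as }|y|\to\infty .$$

This limit equals $-2\kappa$ at $\sigma=2\kappa/(1-m)$. We take $\sigma$ slightly below that value. Then $BV$ is integrable, and $\sigma>1$ if $j=1$.

In every case there is a closed ball $\Omega_0\subset\Omega$ such that $LV/V$ stays below a constant smaller than $-\Lambda'$ in $\overline\Omega\setminus\Omega_0$. For $m>1$ this remains true slightly beyond $\partial\Omega$. Kato's inequality and Eq. (20) therefore give, for small $\delta$,

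$$\frac{d}{ds}\|z\|\le\int|z|\,(\mathcal A\Delta V-\zeta y\cdot\nabla V)\le-\Lambda'\|z\|+C\int_{\Omega_0}|z|. \tag{22}$$

For $m\le1$ the cutoff errors at infinity vanish, because $\|z\|<\infty$ and $\mathcal A=O(1+|y|^2)$.

### B. The limiting linear flow

The operator $-L$ is self-adjoint in $L^2(\Omega,B^{2-m}dy)$. It has eigenvalue $0$ on constants and eigenvalue $1$ on linear functions. On the orthogonal complement of the polynomials of degree at most $j$, its spectrum is bounded below by $\lambda_j$.

For $m<1$ this is contained in the sharp Hardy–Poincaré inequalities and the spectrum given in [17,18]. The operator $\mathcal L_{1/(m-1),N}$ of [18] is $-2L/(1-m)$ after rescaling $y$.

For $m\ge1$, polynomials are dense and $L$ does not raise their degree. On terms of top degree $n$, $-L$ acts as $n+\frac{m-1}2|y|^2\Delta$. The operator $|y|^2\Delta$ has nonnegative eigenvalues on homogeneous polynomials, equal to $n(n-1)$ if $N=1$. This gives the stated bounds.

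Let $|\chi|\le1$ in $\Omega$, where $\chi\in C_c^\infty$ if $m\le1$ and $\chi$ is a polynomial if $m>1$. Put $f(s)=e^{sL}\chi$, so that $|f|\le1$ in $\Omega$. Let $f_j(s)$ be its orthogonal projection on the polynomials of degree at most $j$. The coefficients of $f_j$ are bounded independently of $\chi$ and $s$.

The spectral bound and interior parabolic estimates [19] give $|f-f_j|\le Ce^{-\lambda_js}$ on $\Omega_0$. Outside $\Omega_0$ the function $e^{-\Lambda's}V$ is a strict supersolution, so the maximum principle yields

$$|f(s)-f_j(s)|\le Ce^{-\Lambda's}V\quad\text{in }\overline\Omega, \tag{23}$$

with $C$ independent of $\chi$. No boundary condition is needed here. For $m\le1$, $V$ grows faster than $f-f_j$. For $m>1$, $L$ reduces to $-y\cdot\nabla$ on $\partial\Omega$, which has the right sign at a boundary extremum.

We now test Eq. (19) with $f$ run backwards in time. The error is the time integral of

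$$\int z\,\big[(\mathcal A-A)\Delta f-(\zeta-1)y\cdot\nabla f-\beta f\big].$$

This expression is at most $C_{\chi,T}\,\delta\|z\|$ in size. Indeed, $f$ is a polynomial for $m>1$, while $\mathcal A=A$ and $\zeta=1$ for $m=1$. For $m<1$, Schauder estimates on balls of radius comparable to $1+|y|$ bound $(1+|y|)|\nabla f|$ and $(1+|y|^2)|\Delta f|$. Since $\|z\|$ grows at most exponentially by Eq. (22), we obtain for $0\le s\le T$

$$\Big|\int z(t+s)\chi\Big|\le C|\Pi z(t)|+\big(Ce^{-\Lambda's}+C_{\chi,T}\,\delta\big)\|z(t)\|. \tag{24}$$

### C. Conclusion of the estimate

Take any sequence of differences $z_n$ with $\delta_n\to0$. Place the initial time at $s=0$, normalize so that $\|z_n(0)\|=1$, and pass to a subsequence with $|\Pi z_n(0)|\to\pi_0$.

On compact subsets of $\Omega$ the rescaled solutions are bounded above and away from zero. Interior estimates then make Eq. (19) uniformly parabolic there, with uniformly smooth coefficients for $s>0$. Thus a subsequence of $z_n$ converges locally uniformly in $\Omega\times(0,T]$ to some $z_\infty$.

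We let $n\to\infty$ in Eq. (24), approximating continuous test functions by polynomials when $m>1$. Taking the supremum over $\chi$ gives

$$\int_{\Omega_0}|z_\infty(s)|\le C(\pi_0+e^{-\Lambda's}).$$

Integration of Eq. (22) and dominated convergence now yield

$$\limsup_n\|z_n(T)\|\le C_*(1+T)e^{-\Lambda'T}+C_*\pi_0,$$

with $C_*$ independent of $T$. Choose $T$ so that $C_*(1+T)e^{-\Lambda'T}<e^{-\Lambda T}$. If Eq. (21) failed for arbitrarily small $\delta$, the failing differences would contradict this bound. This proves Eq. (21).

The slow variables obey the exact relations

$$\frac d{ds}\int z=-\int\beta z,\qquad \frac d{ds}\int yz=-\zeta\int yz-\int\beta yz ,$$

the second being used only for $j=1$. Consequently

$$|\Pi z(t+T)|\ge e^{-jT}|\Pi z(t)|-\frac Ct\|z(t)\|. \tag{25}$$

## V. Universal solution for a linear force

### A. Mass and profile

We need two properties of $U$. First, for $s=1$ and $s=p$,

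$$\int U_{h,0}^s\,dx=h^{s-1+\kappa}\Big[I_s+\frac{s\varepsilon}m\int B^{s+1-m}\varphi+O(\varepsilon^2)\Big]. \tag{26}$$

For $m\le1$ this follows from Eq. (14) by differentiating twice under the integral. For $m>1$ we use the layer-cake formula near the edge. The level sets there are spheres whose radii are $C^2$ in $\varepsilon$, and $(E^s)'$ is integrable. For $s=1$ the first-order term vanishes by Eq. (13).

Second, $|h\partial_hU|+|\partial_\eta U|\le Chw^{2-m}(1+|y|^2)$. Hence $U$, rescaled like $z$, is Lipschitz in $(\ln h,\eta)$ for the norm $\|\cdot\|$, with a constant of order $h_0^\kappa$.

Given a localized solution $u$, define $h(t)$ by $M=I_1h^\kappa$. By Eq. (18), $h/h_0=1+O(\ln t/t)$. Take $j=0$, and let $d(t)$ be the norm of the rescaled difference $u-U_{h(t),0}$, divided by $h_0^\kappa$.

Let $\hat u$ be the solution that equals $U_{h(t),0}$ at a given large time $t$. We enclose it by Eq. (17) with $\xi_0=0$. This shows that $\hat u$ is $o(1)$-close. It also shows that, at time $t+T$, it equals some $U_{\hat h,0}$ up to $O(t^{-2}h_0^\kappa)$ in norm.

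The masses of $u$ and $\hat u$ differ by $O(t^{-2})h_0^\kappa$ at time $t$, by Eq. (26). Since $\beta=O(1/t)$, they differ by $O(t^{-2}+d(t)/t)h_0^\kappa$ at time $t+T$. Hence

$$h(t+T)/\hat h=1+O\big(t^{-2}+d(t)/t\big).$$

Equation (21) and the Lipschitz property give

$$d(t+T)\le\big(e^{-\Lambda T}+C/t\big)d(t)+Ct^{-2},$$

so $d(t)=O(t^{-2})$. In particular

$$\int|u-U_{h(t),0}|\,dx=O(t^{-2})\,M(t). \tag{27}$$

We insert Eqs. (26) and (27) in $\dot M=-\int u^p$. For $Y=h^{1-p}$ this gives

$$\dot Y=(p-1)c\,\big[1+b/Y+O(t^{-2})\big],\qquad b=\frac p{mI_p}\int_\Omega B^{p+1-m}\varphi .$$

We already know that $Y=(p-1)ct+O(\ln t)$, so $\dot Y=(p-1)c+b/t+O(t^{-2}\ln t)$. Integrating, we find a constant $\tau_u$ such that

$$M(t)=I_1\Big[(p-1)c\,(t+\tau_u)+b\ln t+O\Big(\frac{\ln t}t\Big)\Big]^{-\kappa/(p-1)}. \tag{28}$$

Only $\tau_u$ depends on the initial condition.

The coefficient $b$ has the sign of $2-m-p$. To see this, note that $B^{m+p-2}-c$ changes sign once if $m+p\ne2$, so $\varphi'$ has the sign of $m+p-2$. Then apply Chebyshev's integral inequality to $\varphi$ and the decreasing function $B^{p-1}$, with weight $B^{2-m}$. The logarithm thus disappears exactly on the line of the solutions (11).

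### B. Exponential merging

Let $u$ and $\tilde u$ be localized. Take $j=1$ if $2\kappa>1$ and $j=0$ otherwise, so that $\lambda_j=\lambda$. Fix $\Lambda\in(j,\lambda)$ and put $t_i=iT$. We use an invariant cone, as in the theory of inertial manifolds [20].

For large $n$ choose $\tau_n$ and $a_n$ so that

$$u_n(x,t)=\tilde u(x-a_ne^{-t},t+\tau_n)$$

has the same mass as $u$ at time $t_n$. If $j=1$ we also match the centers of mass, and if $j=0$ we set $a_n=0$. This is possible because the mass of $\tilde u$ decreases continuously to zero. By Eq. (28), $\tau_n\to\tau:=\tau_u-\tau_{\tilde u}$. The rescaled difference $z_n$ of $u$ and $u_n$ satisfies $\Pi z_n(t_n)=0$.

Fix $\theta>0$ with $2C_*\theta<e^{-jT}-e^{-\Lambda T}$. Let $i\le n$ be large, with both solutions $\delta_0$-close from $t_i$ on, and suppose that

$$|\Pi z_n(t_i)|\ge\theta\|z_n(t_i)\|,\qquad \Pi z_n(t_i)\ne0. \tag{29}$$

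Equations (21) and (25) give

$$\theta\|z_n(t_{i+1})\|\le(e^{-\Lambda T}+C_*\theta)|\Pi z_n(t_i)|\le\Big(e^{-jT}-\frac C{\theta t_i}\Big)|\Pi z_n(t_i)|\le|\Pi z_n(t_{i+1})| .$$

So Eq. (29) persists up to $t_n$, contradicting $\Pi z_n(t_n)=0$. It therefore fails at every such $t_i$, and Eq. (21) gives

$$\|z_n(t_{i+1})\|\le(e^{-\Lambda T}+C_*\theta)\,\|z_n(t_i)\|. \tag{30}$$

We next show that $a_n$ is bounded when $j=1$. Let $r_n(t)=|a_n|e^{-t}/\ell(t)$, which decreases for large $t$. There is a fixed $r_*\in(0,1)$ such that $u_n$ is $\delta_0$-close whenever $t$ is large and $r_n(t)\le r_*$. Also $r_n(t_n)\to0$, because Eq. (18) puts the centers of mass of $u$ and $\tilde u$ at $o(\ell)$.

Suppose that $|a_n|\to\infty$ along a subsequence. Then the first index $i\le n$ with $r:=r_n(t_i)\le r_*$ tends to infinity, and $r\ge r_*e^{-T}/2$. At that time Eq. (18) gives

$$h_0^{-\kappa}z_n=B(y)-B(y-r\mathbf n)+o(1)$$

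in norm, for a unit vector $\mathbf n$. Therefore

$$|\Pi z_n|\ge(I_1r-o(1))h_0^\kappa,\qquad\|z_n\|\le(C_2r+o(1))h_0^\kappa,$$

where $C_2$ depends only on $B$ and $V$. If we take $\theta<I_1/2C_2$, then Eq. (29) holds, which we have shown to be impossible. So $a_n$ is bounded.

Equation (30) consequently holds for $i_*\le i<n$, with $i_*$ independent of $n$. We iterate it and pass to a subsequence with $a_n\to a$. This gives

$$\int|u(x,t_i)-\tilde u(x-ae^{-t_i},t_i+\tau)|\,dx\le C(e^{-\Lambda T}+C_*\theta)^i .$$

The $L^1$ contraction extends the bound to intermediate times. Since $\theta$ and $\lambda-\Lambda$ are arbitrarily small, we obtain every exponent below $\lambda$.

It remains to check uniqueness, which also shows that $a$ does not depend on these choices. By Eq. (28), any other $\tau$ leaves a mass difference of order $t^{-1-\kappa/(p-1)}$. For $a'\ne a$, test the two translates of $\tilde u$ with $\tanh(x\cdot\mathbf n/\ell)$, where $\mathbf n$ is the direction of $a-a'$. Their distance is then seen to be at least a positive multiple of $|a-a'|e^{-t}M/\ell$. This is incompatible with Eq. (5) for $\Lambda>1$. The proof of Eq. (5) is complete.

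On the line $m+p=2$ the exponent $\lambda=2\kappa$ cannot be improved. Compare the solutions (11) with $\omega_0=1$ and $\omega_0\ne1$. The derivatives of $Q$ with respect to $h$, $\eta$ and the center are proportional to $B^{2-m}$, $|y|^2B^{2-m}$ and $y_iB^{2-m}$, which are linearly independent in $L^1$. Hence, for any $\tau$ and $a$, the distance is eventually at least a positive multiple of $Me^{-2\kappa t}$.

### C. Dispersion

For $m>N/(N+2)$ the second moment of $B$ is finite. From $\nabla B^m=-yB$ and Eq. (7), it equals $2mNI_1/[(N+2)m-N]$. Averaging with the weight $u$ in Eq. (18), and restoring the units of Eq. (1), we find

$$\big\langle|x-\langle x\rangle|^2\big\rangle=\frac{2mN}{(N+2)m-N}\,\frac D{k_2}\,\big[(p-1)c\,\alpha t\big]^{\frac{\mu-\nu}{\mu'-\mu}}\Big[1+O\Big(\frac{\ln t}{t}\Big)\Big]. \tag{31}$$

For $\mu>\nu$ the distribution spreads without bound despite the attractive force. For $\mu<\nu$ it collapses, and for $\mu=\nu$ its width saturates. The exponent is exactly one less than the force-free scaling exponent $(\mu'-\nu)/(\mu'-\mu)$ of Ref. [3].

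As a check, let $N=1$ and formally let $p\to1$. Then $c\to2/(1+m)$, and

$$[1+(p-1)c\alpha t]^{(1-m)/(p-1)}\to e^{2\alpha t(\mu-\nu)/(\mu+\nu)}.$$

This is the absorption-controlled law found in Ref. [3].

Finally, let $p=m+2/N$ and $e^{2\kappa t}=1+2\kappa s$. Then $v(X,s)=e^{-Nt}u(Xe^{-t},t)$ solves the force-free equation $v_s=\Delta v^m-v^p$ studied in [5–8]. Its mass decays only like $(\ln s)^{-N/2}$. Equation (5) shows that any two localized solutions nevertheless agree up to $O(s^{-\Lambda/2\kappa})$ in $L^1$, after translations in space and time and a rescaling. Their difference is thus smaller than every power of $1/\ln s$.

## VI. Final Remarks

For linear absorption, Ref. [3] reduced Eq. (1) to the equation without absorption. For $\mu'>\mu$ we have shown, under condition (3), that the long-time dynamics reduces to a single solution and its symmetries. In summary:

– Any two localized solutions merge exponentially after a time shift and a displacement. In one dimension this holds at every rate below $k_2(\mu+\nu)/\mu$.

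– Their common profile tends to a $q$-Gaussian. The first correction is the quadrature (13), and it leaves a relative error $O(t^{-2})$.

– The mass follows Eq. (28), whose logarithmic term vanishes only for $\mu'+\nu=2\mu$. On that line the universal solution is known in closed form.

– The dispersion, when finite, follows the power law $t^{(\mu-\nu)/(\mu'-\mu)}$, with a prefactor independent of the initial condition.

Away from the line $\mu'+\nu=2\mu$ we have neither a closed formula for the universal solution nor a proof that $\lambda$ is optimal. We have also not treated $\mu'<\mu$, where localized solutions are expected to vanish in finite time and a different analysis is needed.

## References

[1] A. R. Plastino and A. Plastino, Physica A **222**, 347 (1995).

[2] C. Tsallis and D. J. Bukman, Phys. Rev. E **54**, R2197 (1996).

[3] G. Drazer, H. S. Wio and C. Tsallis, Phys. Rev. E **61**, 1417 (2000); cond-mat/9910086.

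[4] L. C. Malacarne, R. S. Mendes, I. T. Pedron and E. K. Lenzi, Phys. Rev. E **65**, 052101 (2002).

[5] A. Gmira and L. Véron, J. Differential Equations **53**, 258 (1984).

[6] V. A. Galaktionov and J. L. Vázquez, J. Funct. Anal. **100**, 435 (1991).

[7] Y. Qi and X. Liu, J. Differential Equations **198**, 442 (2004).

[8] S. Benachour, R. G. Iagar and Ph. Laurençot, *Large time behavior for the fast diffusion equation with critical absorption*, arXiv:1409.2154.

[9] J. Bricmont, A. Kupiainen and G. Lin, Comm. Pure Appl. Math. **47**, 893 (1994).

[10] C. E. Wayne, Arch. Ration. Mech. Anal. **138**, 279 (1997).

[11] J. Denzler, H. Koch and R. J. McCann, *Higher order time asymptotics of fast diffusion in Euclidean space*, arXiv:1204.6434.

[12] C. Seis, *Invariant manifolds for the porous medium equation*, arXiv:1505.06657.

[13] J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory* (Oxford University Press, 2007).

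[14] M. A. Herrero and M. Pierre, Trans. Amer. Math. Soc. **291**, 145 (1985).

[15] L. A. Peletier and J. Zhao, Nonlinear Anal. **17**, 991 (1991).

[16] V. A. Galaktionov and S. R. Svirshchevskii, *Exact Solutions and Invariant Subspaces of Nonlinear Partial Differential Equations in Mechanics and Physics* (Chapman & Hall/CRC, 2007).

[17] J. Denzler and R. J. McCann, Arch. Ration. Mech. Anal. **175**, 301 (2005).

[18] M. Bonforte, J. Dolbeault, G. Grillo and J. L. Vázquez, Proc. Natl. Acad. Sci. USA **107**, 16459 (2010); arXiv:0907.2986.

[19] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type* (American Mathematical Society, 1968).

[20] C. Foias, G. R. Sell and R. Temam, J. Differential Equations **73**, 309 (1988).
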